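\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\floatname{algorithm}{Procedure}

\newtheorem{definition}{Definition}
\newtheorem{property}{Property}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\df}{d_{\mathrm f}}
\newcommand{\HVD}{\mathrm{HVD}}
\newcommand{\FVD}{\mathrm{FVD}}
\newcommand{\hreg}{\mathrm{hreg}}
\newcommand{\freg}{\mathrm{freg}}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{An Optimal Randomized Algorithm for the Hausdorff Voronoi Diagram of Arbitrary Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hausdorff Voronoi diagram of a family of point clusters assigns each point of the plane to the cluster whose farthest point is nearest. For $k$ clusters with $n$ points and $m$ crossings, the diagram has size $O(n+m)$. We construct it in expected $O(n\log n+m)$ time and expected $O(n+m)$ space. This running time is worst-case optimal, and it drops to $O(n\log k+m)$ if the clusters are given as convex polygons. For non-crossing clusters we obtain expected $O(n\log n)$ time and worst-case $O(n)$ space, which closes the gap left open by Cheilaris, Khramtcova, Langerman and Papadopoulou. The best previous bounds were $O(n\log n+k\log n\log k)$ for non-crossing clusters and $O((m+n\log k)\log n)$ in general. The algorithm is incremental. It follows the boundary of each new region through the history of the construction, using only linear scans.
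\end{abstract}

\section{Introduction}

A Voronoi diagram divides a space among a collection of sites, giving each point to the site nearest to it. In the \emph{Hausdorff Voronoi diagram} the space is the plane and a site is a finite set of points, called a \emph{cluster}. The distance from a point $x$ to a cluster $P$ is
\[ \df(x,P)=\max_{p\in P}d(x,p), \]
where $d$ is the Euclidean distance. Thus $x$ goes to the first cluster to be enclosed by a disk growing around $x$. Throughout, $F$ is a family of $k$ clusters with $n$ points in total, and no point belongs to two clusters.

Much of the interest in this diagram comes from VLSI design. There a disk models a manufacturing defect, which causes a fault once it covers a whole cluster~\cite{P04}.

\subsection{Previous Work}

Edelsbrunner, Guibas and Sharir~\cite{EGS} introduced the diagram and gave a near-quadratic construction. Its worst-case size is $\Theta(n^2)$~\cite{EGS,PL}, but large diagrams arise only when clusters cross.

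\begin{definition}\label{def:cross}
Let $P,Q$ be clusters, and let $2j$ be the number of edges of $\conv(P\cup Q)$ that join a point of $P$ to a point of $Q$ (for two single points, $j=1$). The pair has $\chi(P,Q)=\max\{0,j-1\}$ \emph{crossings}. It is \emph{non-crossing} if $\chi(P,Q)=0$. We write $m$ for the sum of $\chi(P,Q)$ over all unordered pairs in $F$.
\end{definition}

Papadopoulou~\cite{P04} showed that the size of the diagram is $O(n+m)$. (Authors count crossings in slightly different ways; see Remark~\ref{rem:m}.) The sweep and divide-and-conquer algorithms of~\cite{P04,PL} may take quadratic time even when $m=0$.

For non-crossing clusters the diagram is an abstract Voronoi diagram. The optimal randomized algorithm for such diagrams~\cite{KMM} needs constant-time operations on bisectors, whereas here one bisector can have $\Theta(n)$ edges. Dehne, Maheshwari and Taylor~\cite{DMT} were the first to obtain a near-linear bound. Cheilaris, Khramtcova, Langerman and Papadopoulou~\cite{CKLP} achieved expected $O(n\log n\log k)$ time and expected $O(n)$ space. They asked whether the gap to the $\Omega(n\log n)$ lower bound can be closed, and they raised the case of crossing clusters.

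To our knowledge, the best bounds so far are due to Arseneva and Papadopoulou~\cite{AP}. For non-crossing clusters they need expected $O(n\log n+k\log n\log k)$ time and $O(n)$ space. For arbitrary clusters they need expected $O((m+n\log k)\log n)$ time and $O(m+n\log k)$ space. Both time bounds are at least of order $n\log^2n$ when $k=\Theta(n)$. The best deterministic bound in terms of $n$ and $m$ is $O((n+m)\log^3n)$, by Iacono, Khramtcova and Langerman~\cite{IKL}. For higher-order and abstract versions of the diagram see~\cite{BOP25,BOP26}.

\subsection{Our Contribution}

We construct the diagram of arbitrary clusters in expected $O(n\log n+m)$ time and expected $O(n+m)$ space (Theorem~\ref{thm:main}). Neither term of the time bound can be improved. If the clusters are given as convex polygons, the time is $O(n\log k+m)$. The algorithm does not need to know $m$. For non-crossing clusters it answers the question of~\cite{CKLP}.

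Several ingredients are taken from earlier work. We use the visibility decomposition of Papadopoulou and Lee~\cite{PL}, which resembles Kirkpatrick's spokes~\cite{K}. We also use the history of a randomized incremental construction~\cite{BDSTY,CMS}, and the Clarkson--Shor technique in its backwards form~\cite{CS,Seidel}. The closest precedent is the algorithm for arbitrary clusters in~\cite{AP}. It already takes the faces of the visibility decomposition as ranges, and it describes conflicts by the boundary of the region that a cluster would receive.

The algorithms of~\cite{CKLP,AP} pay a logarithmic factor for searching inside large clusters. We avoid these searches. The boundaries that a cluster would have had at all earlier stages form one connected structure, because the bisector of two clusters has no cycle. We traverse this structure while keeping our position in the farthest Voronoi diagram of the cluster. Some moves require scanning a long list, but a symmetry argument and a count of adjacent pairs of faces show that the scans cost only a constant factor in expectation.

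Section~\ref{sec:prelim} collects basic properties, and Section~\ref{sec:alg} outlines the algorithm. Sections~\ref{sec:dec} and~\ref{sec:hist} describe the decomposition and the search through its history. Section~\ref{sec:update} shows how to insert a region. The analysis is in Section~\ref{sec:analysis}, and open problems are in Section~\ref{sec:disc}.

\section{Preliminaries}\label{sec:prelim}

We work in the real RAM model, and $\log k$ stands for $\log(k+1)$. Only the vertices of $\conv C$ affect $\df(\cdot,C)$, so all other points of a cluster $C$ are discarded. We assume general position: no three points are collinear and no four are cocircular. We also exclude accidental incidences involving the auxiliary points and lines introduced below. These are nontrivial polynomial conditions of bounded degree. A symbolic perturbation~\cite{EM} removes them at constant overhead, without changing $m$ or the combinatorial structure of the diagram.

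For $c\in C$, let $\freg_C(c)$ be the set of points whose unique farthest point in $C$ is $c$. These regions form the farthest Voronoi diagram $\FVD(C)$. Its edges and vertices form a tree $\T(C)$. If $C=\{c\}$, we put $\T(C)=\{c\}$.

For a family $S$ we write $n(S)$ and $m(S)$ for its numbers of points and crossings, and $\df(x,S)=\min_{C\in S}\df(x,C)$. For $c\in C\in S$, let
\[ \hreg_S(C)=\{x: \df(x,C)<\df(x,S\setminus\{C\})\},\qquad \hreg_S(c)=\hreg_S(C)\cap\freg_C(c). \]
The diagram $\HVD(S)$ is the subdivision into the regions $\hreg_S(c)$. Each vertex has degree three and is equidistant from three points. It is \emph{pure} if they lie in three different clusters, and \emph{$C$-mixed} if exactly two of them lie in $C$. Every other vertex is a vertex of some $\T(C)$.

The facts in the next two properties and in Lemma~\ref{lem:size} are known~\cite{P04,PL}. We include short proofs.

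\begin{property}\label{prop:fiber}
A ray from $c\in C$ that meets the closure of $\freg_C(c)$ does so in a half-line starting on $\T(C)$, which we call a \emph{fiber} of $C$. If $C\notin S$, then along a fiber the function $\df(\cdot,C)-\df(\cdot,S)$ is nondecreasing and vanishes at most once.
\end{property}

\begin{proof}
The closure of $\freg_C(c)$ is an intersection of halfplanes that avoid $c$. Along a fiber, $\df(\cdot,C)$ grows at unit rate, while $\df(\cdot,S)$ is $1$-Lipschitz. If the difference vanished on a segment, the bisector of $c$ and another point would pass through $c$.
\end{proof}

\begin{property}\label{prop:bis}
The bisector $\{x:\df(x,P)=\df(x,Q)\}$ contains no cycle. It cuts the plane into $j+1$ faces, with $j$ as in Definition~\ref{def:cross}.
\end{property}

\begin{proof}
The bisector consists of the edges of the tree $\T(P\cup Q)$ that separate a point of $P$ from a point of $Q$. Each vertex has zero or two such edges. Hence the bisector consists of disjoint paths, unbounded in both directions. Their ends correspond to the $2j$ hull edges.
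\end{proof}

\begin{lemma}\label{lem:size}
$\HVD(S)$ has $O(n(S)+m(S))$ vertices.
\end{lemma}

\begin{proof}
Write $\#X$ for the number of components of $X$. Sliding each point to the start of its fiber retracts $\hreg_S(C)$ onto $A=\hreg_S(C)\cap\T(C)$, by Property~\ref{prop:fiber}. So $\#\hreg_S(C)=\#A$.

For subforests $X,Y$ of a tree, the bipartite intersection graph of their components is acyclic, and its edges correspond to the components of $X\cap Y$. Hence $\#(X\cap Y)-1\le(\#X-1)+(\#Y-1)$ whenever $X\cap Y\ne\emptyset$. The set $A$ is the intersection, over $P\neq C$, of the sets $\hreg_{\{C,P\}}(C)\cap\T(C)$. Therefore
\[ \#A\le1+\sum_{P\ne C}\mu(C,P),\qquad\text{where }\mu(C,P)=\max\{0,\#\hreg_{\{C,P\}}(C)-1\}. \]
Property~\ref{prop:bis} gives $\mu(C,P)+\mu(P,C)=\chi(C,P)$. So the regions of the clusters have at most $|S|+m(S)$ faces in total, and Euler's formula bounds the pure vertices.

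The $C$-mixed vertices are the ends of the components of $A$. A component with $v$ vertices of $\T(C)$ has at most $v+2$ ends, and $\T(C)$ has fewer than $|C|$ vertices. This bounds all remaining vertices.
\end{proof}

To avoid unbounded regions, we add a family $F_0$ of three one-point clusters. They lie at the corners of an equilateral triangle of circumradius $M$ centered at the origin, and they create no crossings. We clip all diagrams to the \emph{frame} $B=[-2M,2M]^2$. The corners of $B$ and the points where edges meet $\partial B$ count as vertices. As usual, $M$ is symbolic, and predicates are evaluated for $M\to\infty$. To recover $\HVD(F)$ from $\HVD(F_0\cup F)$, delete the three added regions and extend to infinity the edges that ended on them.

From now on, $F_0\subseteq S\subseteq F_0\cup F$ and $D\in F\setminus S$. The region that $D$ would receive on being added to $S$ is
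\[ Z(D,S)=\{x:\df(x,D)<\df(x,S)\}. \]
It is contained in $Z(D,F_0)$, which for large $M$ is a convex polygon that contains the origin and lies in the interior of $B$. Since vertices have degree three, $\partial Z(D,S)$ is a union of disjoint simple closed polygons.

\section{A Randomized Incremental Algorithm}\label{sec:alg}

Take the clusters of $F$ in a uniformly random order $C_1,\dots,C_k$, and put $F_r=F_0\cup\{C_1,\dots,C_r\}$. We maintain a decomposition $\V_r$ of $\HVD(F_r)$ into cells with at most four sides. We also keep all cells of the earlier decompositions. Step $0$ builds $\V_0$, which has constant size. Step $r\ge1$ inserts $D=C_r$ in three stages.

\begin{enumerate}
\item Compute $\FVD(D)$ and cut it into sectors (Section~\ref{sec:dec}).
\item Find $\partial Z(D,F_{r-1})$ by searching the history (Section~\ref{sec:hist}).
\item Turn $\V_{r-1}$ into $\V_r$ and extend the history (Section~\ref{sec:update}).
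\end{enumerate}

The difficulty lies in the second stage, since the new region may be empty, or may have many components far from $D$ and from each other. We start on the convex polygon $\partial Z(D,F_0)$, which is easy to find. From there we walk over all the curves $\partial Z(D,F_i)$, $i<r$. A portion shared by several of them is traversed once for each cell that contains it.

\section{Sectors, Cells and Arcs}\label{sec:dec}

\paragraph{Sectors.}
Let $e$ be an edge of $\T(D)$ and let $c$ be one of the two points defining it. The fibers that point away from $c$ and start on $e$ sweep out a \emph{sector}. If $D=\{c\}$, we instead cut the plane into three sectors by rays from $c$ in three fixed directions, $120^\circ$ apart. In both cases the plane is divided into $O(|D|)$ convex sectors with at most three sides. Each side is a fiber or an edge of $\T(D)$, and it is shared with exactly one other sector. Within a sector, $\df(\cdot,D)$ is the distance to a single point. The sectors are obtained from $\FVD(D)$ in linear time.

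\paragraph{Cells.}
Let $q\in Q\in S$. By Property~\ref{prop:fiber}, a ray from $q$ meets the closure of $\hreg_S(q)\cap B$, if at all, in a segment that starts on $\T(Q)$ and may be a single point. This segment is a \emph{spoke} if it contains a vertex of the diagram, or if $Q=\{q\}$ and the ray has one of the three fixed directions. The spokes cut the region of $q$ into closed \emph{cells} with \emph{owner} $q$. The resulting subdivision of $B$ is denoted by $\V(S)$, and $\V_r=\V(F_r)$.

A cell is a convex polygon bounded by two spokes, an \emph{inner side} and an \emph{outer side}. The inner side is part of one edge of $\T(Q)$, or is the point $q$. The outer side is part of one edge separating $Q$ from another cluster, or part of a side of $B$. On a cell with owner $q$ we have $\df(\cdot,S)=d(\cdot,q)$. Seen from $q$, its cells occupy angular intervals with disjoint interiors.

A \emph{link} is a pair of cells that share a segment. A cell may have many links, since spokes of other owners can end on its sides. Cells and links together are called \emph{features}.

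\begin{definition}
A cluster $D\in F$ is in \emph{conflict} with a cell $W$ with owner $q$ if $\df(x,D)<d(x,q)$ for some $x\in W$. It is in conflict with a link if it is in conflict with one of its two cells. The set of clusters in conflict with a feature $f$ is denoted by $K(f)$.
\end{definition}

\begin{lemma}\label{lem:local}
The subdivision $\V(S)$ has $O(n(S)+m(S))$ features. Each such feature $f$ satisfies the following.
\begin{itemize}
\item[(a)] $K(f)\cap S=\emptyset$, and $f$ belongs to $\V(S\cup\{D\})$ if and only if $D\notin K(f)$.
\item[(b)] There are at most eight clusters $C\in S\setminus F_0$ such that $f$ does not belong to $\V(S\setminus\{C\})$.
\end{itemize}
\end{lemma}

\begin{proof}
Each vertex lies on at most three spokes, and each one-point cluster adds three more. The count follows from Lemma~\ref{lem:size} and planarity.

Let $W$ be a cell with owner $q$. It contains its two spokes entirely. So it remains a cell under any change of $S$ that leaves the diagram unchanged in a neighborhood of $W$.

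On $W$ we have $d(\cdot,q)=\df(\cdot,S)$, so no cluster of $S$ is in conflict with $W$. If $D\in K(W)$, then $q$ loses part of $W$ when $D$ is added. Otherwise general position gives $\df(\cdot,D)>d(\cdot,q)$ on $W$, and hence on a neighborhood of $W$. This proves (a).

At most four clusters are nearest at some point of $W$: that of $q$, the one across the outer side, and one more at each end of that side. Removing any other cluster changes nothing near $W$. A link has two cells, so (b) follows.
\end{proof}

\paragraph{Arcs.}
For a point $q\notin D$, the set
\[ \Pi(D,q)=\{x:\df(x,D)<d(x,q)\} \]
is an intersection of open halfplanes whose closures avoid $q$. If $W$ is a cell of $\V(S)$ with owner $q$, then $W\cap\partial Z(D,S)=W\cap\partial\Pi(D,q)$. The right-hand side does not depend on $S$.

\begin{definition}
The components of $W\cap\partial\Pi(D,q)$ are the \emph{arcs} of $D$ in $W$. The sectors of $D$ cut the arcs into \emph{pieces}, whose total number is $a(W,D)$. A \emph{seed} is a point of an arc together with a sector that contains it.
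\end{definition}

\begin{lemma}\label{lem:arc}
The cluster $D$ has at most four arcs in $W$, and none unless $D\in K(W)$. Each arc is a path with both ends on $\partial W$. Each ray from $q$ meets the union of the arcs at most once. Given a seed, its arc can be traced in $O(1)$ time per piece.
\end{lemma}

\begin{proof}
A ray from $q$ starts outside each halfplane defining $\Pi=\Pi(D,q)$, and it never leaves one after entering it. So it meets $\partial\Pi$ at most once. Moreover the convex set $\Pi$ is empty or unbounded, so $\partial\Pi$ contains no closed curve. Each side of $W$ crosses $\partial\Pi$ at most twice, which gives at most four arcs. By general position, $W$ meets $\partial\Pi$ only if it meets $\Pi$.

In a sector $\sigma$ with farthest point $c$, the set $W\cap\partial\Pi$ is the bisector of $c$ and $q$ clipped to $W\cap\sigma$. This is a single segment, computable in constant time. At each of its endpoints the arc either ends on $\partial W$ or enters the unique sector across a side of $\sigma$.
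\end{proof}

Let $N^-(S,D)$ and $N^+(S,D)$ be the numbers of features destroyed and created when $D$ is added to $S$, and put
\[ \delta(S,D)=|D|+N^-(S,D)+N^+(S,D). \]

\begin{lemma}\label{lem:pieces}
The sum of $a(W,D)$ over all cells $W$ of $\V(S)$ is $O(\delta(S,D))$.
\end{lemma}

\begin{proof}
The pieces partition $\partial Z(D,S)$, so it suffices to count their endpoints. At most $8N^-(S,D)$ are ends of arcs. Only $O(|D|)$ lie on fibers that bound sectors, by Property~\ref{prop:fiber}. The others lie on $\T(D)$. They are $D$-mixed vertices of the new diagram, and thus corners of new cells.
\end{proof}

\section{The History of the Decomposition}\label{sec:hist}

For every cell $W$ created so far, we store its polygon, its owner, and the following two lists.
\begin{itemize}
\item The \emph{neighbors} of $W$ are the cells linked to $W$ at the end of the step that creates $W$. This list is never updated. Its length is $\deg(W)$.
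\item If $W$ has been destroyed, its \emph{children} are the cells created in the destroying step that have the same owner as $W$ and meet its interior. They are listed in angular order about the owner. Their number is $\ch(W)$.
\end{itemize}

\begin{lemma}\label{lem:children}
If $W$ is destroyed by the insertion of $P$, then $\ch(W)\le1+2a(W,P)$.
\end{lemma}

\begin{proof}
Let $q$ be the owner of $W$. For every child but the last, take its spoke on the side of the next child. These spokes lie on distinct rays interior to the angular interval of $W$, and so they lie in $W$. No old spoke lies on such a ray, so each of them contains a new vertex.

This vertex is defined by $q$, a point of $P$, and a third point. Hence it lies on an arc of $P$ in $W$. It is on $\T(P)$ if the third point belongs to $P$, and on $\partial W$ otherwise. In both cases it is an endpoint of a piece.
\end{proof}

\subsection{Searching the history}

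The search for $D=C_r$ is given in Procedure~\ref{proc:search}. Its basic operation is to \emph{offer} a seed to a cell $W$. We store with $W$ the angular intervals of the arcs of $D$ already discovered in it. By Lemma~\ref{lem:arc}, they tell us in constant time whether the seed lies on a known arc. If it does not, we trace its arc, record the interval, and push the cell and the seed on a stack. These records are erased when the search ends.

\begin{algorithm}[ht]
\caption{Finding the arcs of $D$ in all cells of the history}\label{proc:search}
\begin{algorithmic}[1]
\State Find a seed on $\partial Z(D,F_0)$ and offer it to the cell of $\V_0$ containing it.\label{l:start}
\While{the stack is not empty}
\State Pop a cell $W$ and a seed, and trace the arc $\gamma$ of this seed.
\State For each end $x$ of $\gamma$, scan the neighbors of $W$ for the one containing $x$, and offer it a seed at $x$.\label{l:nb}
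\If{$W$ has been destroyed}
\State Merge the pieces of $\gamma$ with the children of $W$ by angle. Whenever a piece meets a child, offer that child a seed in their intersection.\label{l:ch}
\Else
\State Report $\gamma$.
\EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

Every offered seed lies on an arc of the cell that receives it. In Line~\ref{l:ch} this holds because the owner is the same. In Line~\ref{l:nb} the two cells belong to one decomposition, so their owners are equidistant from $x$. The neighbor exists because $x\notin\partial B$, and it is unique by general position. The sector of each seed is known from the piece on which it lies.

\begin{lemma}\label{lem:complete}
Procedure~\ref{proc:search} discovers every arc of $D$ in every cell of $\V_0,\dots,\V_{r-1}$. In particular, it reports all of $\partial Z(D,F_{r-1})$.
\end{lemma}

\begin{proof}
We use induction on the step $i$ that creates the cell. The arcs in $\V_0$ form the single closed polygon $\partial Z(D,F_0)$, and Lines~\ref{l:start} and~\ref{l:nb} find all of them. Now let $W'$ be created at step $i\ge1$, let $q$ be its owner, and let $\gamma'$ be an arc in $W'$.

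Suppose first that $q\notin C_i$. Choose a point $x\in\gamma'$ in the interior of $W'$. The region of $q$ can only shrink, so $x$ lies in a cell $W$ of $\V_{i-1}$ with owner $q$. The interiors of $W$ and $W'$ overlap. Hence $W$ is destroyed at step $i$, and $W'$ is its child. The point $x$ lies on an arc in $W$, which is discovered by induction. The piece of that arc containing $x$ meets $W'$ in a segment of $\gamma'$. So Line~\ref{l:ch} offers a seed of $\gamma'$.

Now suppose that $q\in C_i$. Let $\Gamma$ be the closed polygon of $\partial Z(D,F_i)$ that contains $\gamma'$. In a cell owned by a point of $C_i$, this polygon runs along the bisector of $C_i$ and $D$. By Property~\ref{prop:bis}, it cannot stay in such cells throughout. Hence $\Gamma$ contains consecutive arcs $\gamma_0,\dots,\gamma_t=\gamma'$ in cells $W_0,\dots,W_t=W'$ of $\V_i$, where the owners of $W_1,\dots,W_t$ belong to $C_i$ and the owner of $W_0$ does not.

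The cell $W_0$ touches the region of $C_i$. A cell that survives step $i$ does not touch it, as shown in the proof of Lemma~\ref{lem:local}. So all of $W_0,\dots,W_t$ are created at step $i$, and their neighbor lists describe $\V_i$. The arc $\gamma_0$ is discovered by the first case. Line~\ref{l:nb} then discovers $\gamma_1,\dots,\gamma_t$ in turn.
\end{proof}

\begin{lemma}\label{lem:cost}
Procedure~\ref{proc:search} takes time
\[ O\Bigl(|D|+\sum_{W:\,D\in K(W)}\bigl(a(W,D)+\deg(W)+\ch(W)\bigr)\Bigr), \]
where $W$ ranges over the cells of the history.
\end{lemma}

\begin{proof}
The set $Z(D,F_0)$ is an intersection of $3|D|$ halfplanes containing the origin. In $O(|D|)$ time we find where a fixed ray from the origin leaves it, and which sector and cell contain that point.

Each arc is traced twice and processed once. Line~\ref{l:nb} takes $O(\deg(W))$ time. The pieces have interior-disjoint angular intervals, and so do the children. Thus Line~\ref{l:ch} examines $O(a(W,D)+\ch(W))$ pairs, each in constant time. Finally, there are at most four arcs per cell.
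\end{proof}

\section{Inserting a New Voronoi Region}\label{sec:update}

Once the boundary of the new region is known, the update is local.

\begin{lemma}\label{lem:update}
Given the arcs of $D$ in $\V(S)$, we can compute $\V(S\cup\{D\})$, the neighbors of its new cells, and the children of the destroyed cells in $O(\delta(S,D))$ time.
\end{lemma}

\begin{proof}
We keep the current decomposition in a doubly connected edge list. Its edges, apart from those on $\partial B$, correspond to links. All links of a destroyed cell are destroyed, so we can afford to scan the boundary of each such cell a constant number of times. By Lemma~\ref{lem:pieces} we can also afford to scan the pieces. Let $Z=Z(D,S)$.

\emph{Clearing $Z$.} Insert the arcs, which join up to form $\partial Z$. A graph search starting from their inner sides deletes everything inside $Z$. It visits only destroyed cells. It reaches every component of $Z$, since each component is bounded by arcs.

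\emph{Cells with old owners.} In each destroyed cell $W$, draw the spokes through the new vertices on its arcs. The arcs and the edges of the inner side are sorted by angle, so one merge suffices. This cuts $W\setminus Z$ into $O(1+a(W,D))$ fragments. Next erase what remains of each old spoke whose vertex lies in $Z$, uniting the fragments on its two sides. The resulting faces are the new cells with owners outside $D$. The fragments of $W$, in angular order, identify its children.

\emph{Cells with owners in $D$.} Cut $\partial Z$ at the vertices of the new diagram, and wherever it passes from one sector to another. By Property~\ref{prop:fiber}, each resulting segment is the outer side of one new cell. We obtain that cell by joining the points of the segment to the starts of their fibers. Cells that are consecutive along $\partial Z$ and have the same owner share a spoke.

It remains to glue these cells along $\T(D)$. Let $s$ be a maximal segment of an edge of $\T(D)$ in the closure of $Z$. The cells on either side of $s$ come from one maximal run of $\partial Z$ within a sector. If $s$ ends at a $D$-mixed vertex, the two runs are consecutive on $\partial Z$. If $s$ ends at a vertex of $\T(D)$, the runs are found from the fibers starting at that vertex, each of which crosses $\partial Z$ exactly once. Both runs are sorted along $s$, and we merge them.

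Finally, we read off the neighbors of the new cells by traversing their boundaries.
\end{proof}

\section{Complexity Analysis}\label{sec:analysis}

Let $N_r^+$ and $N_r^-$ be the numbers of features created and destroyed at step $r$. In particular $N_0^+=O(1)$. By Lemma~\ref{lem:local}(a), a destroyed feature never reappears. We define the \emph{weight} of a cell $W$ and of a link $\ell$ by
\[ w(W)=\sum_{D\in K(W)}\bigl(1+a(W,D)\bigr),\qquad w(\ell)=|K(\ell)|. \]
Weights depend on the feature and on $F$, but not on the insertion order. Let $\Psi$ be the total weight of all features ever created. The analysis rests on two estimates, proved in Sections~\ref{sec:pf1} and~\ref{sec:pf2}.

\begin{theorem}\label{thm:weight}
We have $\E\bigl[\sum_rN_r^+\bigr]=O(n+m)$ and $\E[\Psi]=O(n\log k+m)$.
\end{theorem}

\begin{theorem}\label{thm:search}
The expected total time of all $k$ searches is $O(n+\E[\Psi])$.
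\end{theorem}

Together they give our main result.

\begin{theorem}\label{thm:main}
The Hausdorff Voronoi diagram of $k$ clusters with $n$ points and $m$ crossings can be constructed in expected $O(n\log n+m)$ time and expected $O(n+m)$ space. If every cluster is given as the ordered list of vertices of a convex polygon, the expected time is $O(n\log k+m)$.
\end{theorem}

\begin{proof}
Computing the convex hulls takes $O(n\log n)$ time, and this is unnecessary if they are given. The farthest Voronoi diagram of the vertices of a convex polygon, given in order, can be computed in linear time~\cite{AGSS}. So all sectors are built in $O(n)$ further time.

Lemmas~\ref{lem:complete} and~\ref{lem:update} show that the algorithm is correct. The searches take expected $O(n\log k+m)$ time by Theorems~\ref{thm:weight} and~\ref{thm:search}. Since $\sum_rN_r^-\le\sum_rN_r^+$, the updates take $O(n+\sum_rN_r^+)$ time in total, whose expectation is $O(n+m)$.

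The history is written by the updates, so its size obeys the same bound. Apart from its output, a search stores $O(1)$ words per cell and one arc at a time. An arc has at most one piece per sector. Hence the peak space is $O(n+\sum_rN_r^+)$.
\end{proof}

\begin{corollary}
The Hausdorff Voronoi diagram of non-crossing clusters with $n$ points can be constructed in expected $O(n\log n)$ time and worst-case $O(n)$ space.
\end{corollary}

\begin{proof}
Restart with a new random order whenever the space exceeds $cn$. For a suitable constant $c$, Markov's inequality shows that a run is abandoned with probability at most $1/2$. So the expected time at most doubles.
\end{proof}

\begin{remark}[Optimality]
One-point clusters give the ordinary Voronoi diagram, for which the sorting lower bound $\Omega(n\log n)$ applies. The term $m$ is needed to write the output. For $1\le i\le t$ and small $\varepsilon>0$, take
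\[ P_i=\{(i\varepsilon\pm1,\,0)\},\qquad Q_i=\{(0,\;i\varepsilon\pm(1-\varepsilon/4))\}. \]
On $[0,t\varepsilon]^2$, up to errors $O(t^2\varepsilon^2)$, the distances from $(x_1,x_2)$ to $P_i$ and $Q_j$ are $1+|x_1-i\varepsilon|$ and $1-\varepsilon/4+|x_2-j\varepsilon|$. So along the line $\T(P_i)$, the nearest cluster is $Q_j$ at height $j\varepsilon$ and $P_i$ at height $(j+\frac12)\varepsilon$. Each $P_i$ therefore has at least $t-1$ faces, and this persists under a small perturbation. The diagram has size $\Omega(t^2)$, while $n=4t$ and $m\le\binom{2t}{2}$.
\end{remark}

\begin{remark}\label{rem:m}
We use only two facts about $m$: it is a sum over pairs of input clusters, and Lemma~\ref{lem:size} holds for it. Theorem~\ref{thm:main} is thus valid for any measure of crossing with these properties, including the one in~\cite{AP}. More generally, let $h_r$ be the expected number of features of $\V_r$. The proofs give expected time $O(n\log n+k\sum_{r=1}^k h_r/r^2)$. This is $O(n\log n)$ whenever $h_r=O(nr/k)$, however many crossings there are.
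\end{remark}

\subsection{Proof of Theorem~\ref{thm:weight}}\label{sec:pf1}

\paragraph{Number of features.}
A given cluster is in $F_r$ with probability $r/k$, and a given pair with probability at most $r^2/k^2$. Since $n\ge k$, Lemma~\ref{lem:local} gives $h_r=O(nr/k+mr^2/k^2)$ for $r\ge1$.

Condition on the set $F_r$. Then $C_r$ is uniform among its $r$ input clusters. By Lemma~\ref{lem:local}(b), each feature of $\V_r$ was created at step $r$ with probability at most $8/r$. Hence
\begin{equation}\label{eq:new}
\E[N_r^+]\le\frac{8h_r}{r}=O\Bigl(\frac nk+\frac{mr}{k^2}\Bigr).
\end{equation}
Summing over $r$ proves the first claim.

\paragraph{Weight of one decomposition.}
Let $\Phi_r$ be the total weight of the features of $\V_r$, so that $\Phi_k=0$. Group the terms of $\Phi_r$ by the conflicting cluster $D\in F\setminus F_r$. By Lemma~\ref{lem:local}(a), the contribution of $D$ is $N^-(F_r,D)+\sum_Wa(W,D)$. This is $O(\delta(F_r,D))$ by Lemma~\ref{lem:pieces}. Given $F_r$, the cluster $C_{r+1}$ is uniform in $F\setminus F_r$. So for $0\le r<k$,
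\begin{equation}\label{eq:phi}
\E[\Phi_r]=O\bigl(n+k\,\E[N_{r+1}^-+N_{r+1}^+]\bigr).
\end{equation}

\paragraph{Total weight.}
Weights do not depend on the order. The argument for~\eqref{eq:new} therefore shows that the expected weight created at step $r\ge1$ is at most $8\,\E[\Phi_r]/r$. The weight created at step $0$ is $\Phi_0$. By~\eqref{eq:phi},
\[ \E[\Psi]\le\sum_{r=0}^{k-1}\frac{16\,\E[\Phi_r]}{r+1}
 =O\Bigl(n\log k+k\sum_{r=1}^k\frac{\E[N_r^-+N_r^+]}{r}\Bigr). \]
Every feature is created before it is destroyed, so
\[ \sum_{r=1}^k\frac{N_r^-}{r}\le N_0^++\sum_{r=1}^k\frac{N_r^+}{r}. \]
With~\eqref{eq:new} we conclude that
\[ \E[\Psi]=O\Bigl(n\log k+k+\sum_{r=1}^k\Bigl(\frac nr+\frac mk\Bigr)\Bigr)=O(n\log k+m). \]
\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:search}}\label{sec:pf2}

By Lemma~\ref{lem:cost}, the total search time is at most a constant times
\[ n+\sum_W\sum_{D\in K(W)}a(W,D)+\sum_W|K(W)|\deg(W)+\sum_W|K(W)|\ch(W), \]
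where $W$ ranges over all cells ever created. The first sum is at most $\Psi$.

\paragraph{Scanning neighbors.}
Each neighbor of $W$ forms with $W$ a link that is created together with $W$. This link has weight at least $|K(W)|$. A link is counted for at most two cells, so the second sum is at most $2\Psi$.

\paragraph{Scanning children.}
Condition on $C_1,\dots,C_r$, and let $W$ be a cell created at step $r$ with $K(W)\ne\emptyset$. By Lemma~\ref{lem:local}(a), no cluster of $K(W)$ has been inserted yet, and the first one to be inserted destroys $W$. That cluster is uniformly distributed in $K(W)$. By Lemma~\ref{lem:children}, the conditional expectation of $|K(W)|\ch(W)$ is at most
\[ |K(W)|\cdot\frac1{|K(W)|}\sum_{P\in K(W)}\bigl(1+2a(W,P)\bigr)\le2w(W). \]
Summing over the cells created at each step and taking expectations, we find that the third sum has expectation at most $2\,\E[\Psi]$.\hfill$\square$

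\section{Discussion and Open Problems}\label{sec:disc}

In terms of $n$ and $m$, the randomized worst-case complexity of constructing the Hausdorff Voronoi diagram is now determined. The algorithm is also on-line, since it does not look at a cluster before inserting it.

We have not settled three related questions. First, can $O(n\log n+m)$ time be achieved deterministically? Second, our bound depends on the number of crossings, which can be much larger than the size of the final diagram. An algorithm that is near-linear in $n$ and the actual output size, in the spirit of the last question of~\cite{CKLP}, remains to be found. Third, for non-crossing clusters given as convex polygons, can $O(n\log k)$ be lowered to $O(n+k\log k)$?

\begin{thebibliography}{99}

\bibitem{AGSS} A.~Aggarwal, L.~J. Guibas, J.~Saxe, P.~W. Shor. A linear-time algorithm for computing the Voronoi diagram of a convex polygon. \emph{Discrete Comput. Geom.} 4, 1989.

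\bibitem{AP} E.~Arseneva, E.~Papadopoulou. Randomized incremental construction for the Hausdorff Voronoi diagram revisited and extended. \emph{J. Comb. Optim.} 37, 2019. arXiv:1612.01335.

\bibitem{BOP25} S.~W. Bae, N.~Oliver, E.~Papadopoulou. Higher-order color Voronoi diagrams and the colorful Clarkson--Shor framework. \emph{Proc. SoCG}, 2025. arXiv:2504.06960.

\bibitem{BOP26} S.~W. Bae, N.~Oliver, E.~Papadopoulou. Abstract color Voronoi diagrams and circular sequences of color permutations. \emph{Proc. ESA}, 2026. arXiv:2607.05383.

\bibitem{BDSTY} J.-D. Boissonnat, O.~Devillers, R.~Schott, M.~Teillaud, M.~Yvinec. Applications of random sampling to on-line algorithms in computational geometry. \emph{Discrete Comput. Geom.} 8, 1992.

\bibitem{CKLP} P.~Cheilaris, E.~Khramtcova, S.~Langerman, E.~Papadopoulou. A randomized incremental algorithm for the Hausdorff Voronoi diagram of non-crossing clusters. \emph{Algorithmica} 76, 2016. arXiv:1312.3904.

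\bibitem{CMS} K.~L. Clarkson, K.~Mehlhorn, R.~Seidel. Four results on randomized incremental constructions. \emph{Comput. Geom.} 3, 1993.

\bibitem{CS} K.~L. Clarkson, P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.} 4, 1989.

\bibitem{DMT} F.~Dehne, A.~Maheshwari, R.~Taylor. A coarse grained parallel algorithm for Hausdorff Voronoi diagrams. \emph{Proc. ICPP}, 2006.

\bibitem{EGS} H.~Edelsbrunner, L.~J. Guibas, M.~Sharir. The upper envelope of piecewise linear functions: algorithms and applications. \emph{Discrete Comput. Geom.} 4, 1989.

\bibitem{EM} H.~Edelsbrunner, E.~P. M\"ucke. Simulation of simplicity: a technique to cope with degenerate cases in geometric algorithms. \emph{ACM Trans. Graph.} 9, 1990.

\bibitem{IKL} J.~Iacono, E.~Khramtcova, S.~Langerman. Searching edges in the overlap of two plane graphs. \emph{Proc. WADS}, 2017. arXiv:1701.02229.

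\bibitem{K} D.~G. Kirkpatrick. Efficient computation of continuous skeletons. \emph{Proc. FOCS}, 1979.

\bibitem{KMM} R.~Klein, K.~Mehlhorn, S.~Meiser. Randomized incremental construction of abstract Voronoi diagrams. \emph{Comput. Geom.} 3, 1993.

\bibitem{P04} E.~Papadopoulou. The Hausdorff Voronoi diagram of point clusters in the plane. \emph{Algorithmica} 40, 2004.

\bibitem{PL} E.~Papadopoulou, D.~T. Lee. The Hausdorff Voronoi diagram of polygonal objects: a divide and conquer approach. \emph{Int. J. Comput. Geom. Appl.} 14, 2004.

\bibitem{Seidel} R.~Seidel. Backwards analysis of randomized geometric algorithms. In \emph{New Trends in Discrete and Computational Geometry}, Springer, 1993.

\end{thebibliography}
\end{document}
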